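\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{Cyclic independence: the complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the associative notions of noncommutative independence that refer to finitely many states and finitely many traces. Positivity is not assumed. We require only Muraki's normalization for the states and a nondegeneracy condition for the traces. Every such independence is assembled from tensor products, from a new product which we call cyclic-indented, and from a version of the latter over a local algebra. For one state and one trace there are exactly sixteen independences up to scaling. The trace depends on the state only in the cyclic-Boolean, cyclic-monotone, cyclic-antimonotone and cyclic-free cases.
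\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A notion of independence is a rule for computing mixed moments from marginal ones. Building on work of Speicher \cite{Spe} and of Ben Ghorbal and Sch\"urmann \cite{BGS}, Muraki \cite{Mur} proved that for a single linear functional there are five natural, associative and normalized rules: tensor, free, Boolean, monotone and antimonotone independence.

Finer spectral information is carried by an additional \emph{tracial} functional $\omega$. Collins, Hasebe and Sakuma \cite{CHS} described discrete eigenvalues of random matrices by cyclic-monotone independence. Arizmendi, Hasebe and Lehner \cite{AHL} made this notion associative, introduced cyclic-Boolean independence, and applied both to the eigenvalues of comb and star products of graphs. For $a_k$ in a first algebra and $b_k$ in a second one, the cyclic-Boolean and cyclic-monotone rules read
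\[
\omega(a_1b_1\cdots a_mb_m)=\prod_{k}\vp(a_k)\vp(b_k)
\qquad\text{and}\qquad
\omega(a_1b_1\cdots a_mb_m)=\omega(a_1\cdots a_m)\prod_k\vp(b_k).
\]
Later came the cyclic-conditional freeness of C\'ebron and Gilliers \cite{CG} and the cyclic freeness of Arizmendi, C\'ebron and Gilliers \cite{ACG}. Both extend the tracial case of infinitesimal freeness \cite{BS,FN}. These examples were found one at a time, and it is natural to ask for the full list.

We determine this list for any number of states and traces. The axioms are given in Definition~\ref{def:main} and the general result is Theorem~\ref{thm:main}. In the setting of \cite{AHL} it takes the following form.

\begin{theorem}\label{thm:sixteen}
Up to rescaling $\omega$, there are exactly sixteen cyclic independences for one state $\vp$ and one trace $\omega$:
\begin{enumerate}[\rm(i)]
\item five in which the trace depends on the state, namely cyclic-Boolean, cyclic-monotone and cyclic-antimonotone independence, and cyclic freeness with $\omega(1)=0$ or with $\omega(1)=1$;
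\item one in which the state depends on the trace, namely conditional freeness with $\omega$ as the free functional;
\item ten in which $\vp$ obeys one of Muraki's rules and $\omega$ separately obeys the free or the tensor rule.
\end{enumerate}
In particular, tensor independence has no cyclic companion of the kind {\rm(i)}.
\end{theorem}

A framework for products of several functionals was set up by Manzel and Sch\"urmann \cite{MS}. Classifications going beyond Muraki's theorem, such as \cite{GL,GV}, treat a single functional, and \cite{GV} also uses positivity to keep the letters in their original order. Neither restriction suits our problem. The cyclic-Boolean product does not preserve positivity \cite[Section~5]{AHL}, and it does reorder letters: $\omega(aba')=\vp(a'a)\vp(b)$. Moreover, associativity can be tested only on tracial inputs, which see much less of the order of the letters.

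Our contributions are the following:
\begin{enumerate}
\item a reduction of natural associative products of states and traces to their bilinear parts (Section~\ref{sec2});
\item cyclic-indented independence, which contains the cyclic independences mentioned above as well as Hasebe's indented independence \cite{Has}, together with its convolution formula (Section~\ref{sec3});
\item the determination of the bilinear part of every cyclic independence, which shows that words of length four decide everything (Sections~\ref{sec4} and~\ref{sec5});
\item the classification itself (Section~\ref{sec6}).
\end{enumerate}
Muraki's theorem is used once, in Lemma~\ref{lem:muraki}. No other classification result is needed.

\section{Preliminaries}\label{sec2}

\subsection{Systems and products}
Algebras are complex and associative, and need not be unital. Fix a finite set $I$ and a finite-dimensional vector space $W$. Put $U=\C^I$, with basis $(e_i)$ and pointwise multiplication, and $V=U\oplus W$. The components of $x\in V$ are written $x_U$ and $x_W$.

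A \emph{system} on an algebra $\A$ is a linear map $\Phi=(\vp,\omega)\colon\A\to V$ such that $\omega(ab)=\omega(ba)$. We call the coordinates $\vp^i$ of $\vp$ \emph{states}, although they need not be positive. The symbol $\vp^i$ also denotes the corresponding coordinate form on $V$.

\begin{definition}\label{def:main}
A \emph{product} assigns to systems $\Phi_1,\Phi_2$ on $\A_1,\A_2$ a system $\Phi_1\odot\Phi_2=(\vp,\omega)$ on the nonunital free product $\A_1\sqcup\A_2$ which extends both. It is required to be associative, and natural:
\[
(\Phi_1f_1)\odot(\Phi_2f_2)=(\Phi_1\odot\Phi_2)(f_1\sqcup f_2)
\]
for all homomorphisms $f_k$ into $\A_k$. A product is a \emph{cyclic independence} if
\begin{enumerate}
\item[(N)] $\vp^i(ab)=\vp^i(ba)=\vp_1^i(a)\vp_2^i(b)$ for all $i\in I$, $a\in\A_1$, $b\in\A_2$;
\item[(D)] the vectors $\omega(ab)$, for all choices of systems and of $a\in\A_1$, $b\in\A_2$, span $W$.
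\end{enumerate}
\end{definition}

Condition (N) is Muraki's normalization. His theorem \cite{Mur} states that for $|I|=1$ and $W=0$ the products satisfying (N) are the five listed in the introduction. For (D) see Remark~\ref{rem:degenerate}.

The axioms have two symmetries. \emph{Exchange} replaces $\Phi_1\odot\Phi_2$ by $\Phi_2\odot\Phi_1$. \emph{Reversal} passes to opposite algebras, so that all words are read backwards.

\subsection{Universal polynomials}
A letter from $\A_k$ has \emph{colour} $k$. The letters $a,b,c$, with or without decorations, have colours $1,2,3$. The \emph{length} of a word is counted after neighbours of the same colour have been multiplied together.

A \emph{monomial} in given letters is obtained by partitioning them into blocks of one colour each, ordering each block, applying a coordinate of the relevant system to the product of each block, and multiplying the results. On a free algebra, the values of $\vp$ on words and of $\omega$ on cyclic words can be prescribed arbitrarily. We therefore treat them as independent variables. For $W=0$ the next lemma is known \cite{BGS,MS}.

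\begin{lemma}
The coordinates of $(\Phi_1\odot\Phi_2)(x_1\cdots x_n)$, for an alternating word $x_1\cdots x_n$, are linear combinations of monomials with coefficients depending only on the colours.
\end{lemma}
\begin{proof}
By naturality we may take the $x_l$ to be free generators. Write the value as $f(\Psi)$, where $\Psi=(\Phi_1,\Phi_2)$. For $s\in\C^n$ let $\Psi^s$ be the pullback under $x_l\mapsto s_lx_l$, and write $\Psi^B$ if $s$ is the indicator of $B$. Embed each free algebra diagonally in a direct sum of $k$ copies of itself. Naturality and multilinearity give
\begin{equation}\label{eq:poly}
f\Bigl(\sum_{j=1}^k\Psi_j\Bigr)=\sum_{B_1\sqcup\dots\sqcup B_k=\{1,\dots,n\}}f\Bigl(\sum_{j=1}^k\Psi_j^{B_j}\Bigr),
\qquad f(\Psi^s)=s_1\cdots s_nf(\Psi),
\end{equation}
where the $B_j$ may be empty. For $k>n$ each term of the sum misses some $\Psi_j$, so the differences of $f$ of order $n+1$ vanish. Hence $f(\Psi)=\sum_{k\le n}f_k(\Psi,\dots,\Psi)$ with $f_k$ symmetric and additive in each argument. By \eqref{eq:poly}, $f_k(\Psi_1,\dots,\Psi_k)$ is the sum of the terms $g=f_k(\Psi_1^{B_1},\dots,\Psi_k^{B_k})$.

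Scaling a letter $x_l$, $l\in B_j$, in $\Psi_j$ multiplies $g$ by the same scalar. Thus $g=0$ if $\Psi_j=\Psi^s-2\Psi$, where $s$ doubles $x_l$. Every $\Psi_j$ supported on words of degree $\ne1$ in $x_l$ has this form. So $g$ depends only on the values of $\Psi_j$ on words containing each letter of $B_j$ exactly once. By the scaling property it is complex linear in these values.
\end{proof}

\subsection{The bilinear part}
The \emph{bilinear part} $\Phi_1\circ\Phi_2$ is the coefficient of $st$ in $(s\Phi_1)\odot(t\Phi_2)$. It is again a system, and it collects the monomials with one block of each colour. Comparing the leading coefficients of two bracketings is the basic device of \cite{Spe,Mur,GV}. We need the following form of it.

\begin{lemma}\label{lem:tri}
Let $w$ be a word containing all three colours $1,2,3$.
\begin{enumerate}[\rm(i)]
\item If colours $1,2$ are adjacent somewhere in $w$, and so are colours $2,3$, then
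\[
(\Phi_1\circ\Phi_2)\circ\Phi_3=\Phi_1\circ(\Phi_2\circ\Phi_3)\quad\text{on }w.
\]
\item If $w$ alternates between colour $3$ and the other two colours, then
\[
(\Phi_1\circ\Phi_2-\Phi_2\circ\Phi_1)\circ\Phi_3=\Phi_1\circ(\Phi_2\circ\Phi_3)-\Phi_2\circ(\Phi_1\circ\Phi_3)\quad\text{on }w.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The trilinear part of $((\Phi_1\odot\Phi_2)\odot\Phi_3)(w)$ is $((\Phi_1\circ\Phi_2)\circ\Phi_3)(w)$ plus an extra term. The latter comes from those monomials of the outer product whose blocks are the three colour classes. It is absent if colours $1,2$ are adjacent somewhere, and it is unchanged if $\Phi_1\odot\Phi_2$ is replaced by $\Phi_2\odot\Phi_1$. The same remarks apply to the other bracketing. Associativity now gives (i), and subtracting two instances of associativity gives (ii).
\end{proof}

We refer to the two bracketings as $(12|3)$ and $(1|23)$.

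\begin{lemma}\label{lem:unique}
\begin{enumerate}[\rm(i)]
\item Two products with the same bilinear part coincide.
\item If the coordinate $\vp^i$ of the bilinear part involves only $\vp_1^i$ and $\vp^i_2$, then so does the coordinate $\vp^i$ of the product.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the length $n$ of an alternating word. In (i), let $D$ be the difference of the two polynomials for this word. In (ii), let $D$ be the sum of the terms that contain a factor other than a $\vp^i$-moment.

Suppose $D\ne0$, and let $M$ be a monomial of $D$ with the fewest blocks. It has at least three blocks, so by exchange we may assume that two of them have colour $2$. Recolour one of these by $3$. The bracketing $(12|3)$ of the new word involves only polynomials for words shorter than $n$, and so does the inner product in $(1|23)$. Therefore $D(\Phi_1,\Phi_2\odot\Phi_3)$ vanishes in case (i), and contains only $\vp^i$-moments in case (ii).

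However, $M$ occurs in $D(\Phi_1,\Phi_2\odot\Phi_3)$ with its original coefficient. Indeed, a monomial with a block of mixed colour expands into monomials with more blocks than $M$, and all other monomials are unchanged. This is a contradiction.
\end{proof}

\section{Cyclic-indented independence}\label{sec3}

\subsection{Definition and examples}
Let $\vp^0=0$, where $0\notin I$. We extend all functionals to the unitization by $\vp^i(1)=1$ for $i\in I\cup\{0\}$ and by $\omega(1)=0$. Choose two of the symbols $\vp^i$, $i\in I\cup\{0\}$, possibly equal, and call them $\theta$ and $\psi$. Choose also vectors $g_i\in W$ for $i\in I\cup\{0\}$. An element $a$ of the unitization of $\A_1$ is \emph{centred} if $\theta_1(a)=0$. An element $b$ of the unitization of $\A_2$ is \emph{centred} if $\psi_2(b)=0$.

\begin{definition}\label{def:ci}
The \emph{cyclic-indented product} with data $(\theta,\psi,g)$ is the system extending $\Phi_1,\Phi_2$ in which each $\vp^i$ factorizes on alternating products of centred elements, and
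\begin{equation}\label{eq:ci}
\omega(a_1b_1\cdots a_mb_m)=\sum_{i\in I\cup\{0\}}g_i\prod_{k=1}^m\vp^i_1(a_k)\vp^i_2(b_k)
\end{equation}
for $m\ge1$ and centred $a_k,b_k$.
\end{definition}

The states are conditionally free products \cite{BLS}, arranged as in \cite{Has}. A trace extending $\omega_1,\omega_2$ amounts to a sequence of rotation invariant linear maps on the spaces $(\A_1\otimes\A_2)^{\otimes m}$. A centred word is the corresponding uncentred word plus shorter words. So \eqref{eq:ci} defines such a sequence recursively.

\begin{example}\label{exa:one}
Let there be one state $\vp=\vp^1$ and one trace.
\begin{enumerate}[(i)]
\item The data $\theta=\psi=0$, $g_1=1$ give cyclic-Boolean independence.
\item The choices $(\theta,\psi)=(0,\vp)$ and $(\vp,0)$ give cyclic-monotone and cyclic-antimonotone independence. Here the right side of \eqref{eq:ci} vanishes for every $g$.
\item For $\theta=\psi=\vp$ only $g_0$ matters. The trace $\omega-g_0\vp^0$ vanishes on centred cyclically alternating words. This is cyclic freeness, with the value $-g_0$ at the unit.
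\end{enumerate}
With two states, the case $\theta=\psi$ contains cyclic-conditional freeness. Formula \eqref{eq:ci} is modelled on \cite{CG}. The new point is that it remains associative for $\theta\ne\psi$.
\end{example}

\subsection{Convolution and associativity}
Let $\mathcal G=1+tM_N(\C)[[t]]$. For a system on $\A$, an element $x\in tM_N(\A)$ and $z\in\mathcal G$, put
\begin{gather*}
F^i(z)=\bigl[\vp^i((z-x)^{-1})\bigr]^{-1},\qquad h^i(z)=F^i(z)-z,\\
H(z)=(\Tr\otimes\,\omega)\log(z-x)-\sum_{i\in I\cup\{0\}}g_i\log\det F^i(z).
\end{gather*}
States are applied entrywise. The maps $h^i$ are $t$-adic contractions, so the fixed point equations below have unique solutions.

\begin{theorem}\label{thm:conv}
Let $x=x_1+x_2$ with $x_k\in tM_N(\A_k)$, and let $z_1=z+h_2^\psi(z_2)$ and $z_2=z+h_1^\theta(z_1)$. Under the cyclic-indented product,
\begin{align*}
h^i(z)&=h_1^i(z_1)+h_2^i(z_2),\\
H(z)&=H_1(z_1)+H_2(z_2)+\Bigl(\sum_ig_i\Bigr)\log\det\bigl(z+h_1^\theta(z_1)+h_2^\psi(z_2)\bigr).
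\end{align*}
The cyclic-indented product is associative.
\end{theorem}

For $N=1$, the cases (i) and (ii) of Example~\ref{exa:one} recover the two convolution formulas of \cite{AHL}.

\begin{proof}
We use a resolvent factorization familiar from free probability; see \cite{Leh}. Put $F=z_1+z_2-z$, so that $F=F_1^\theta(z_1)=F_2^\psi(z_2)$. The matrices $a=F(z_1-x_1)^{-1}-1$ and $b=F(z_2-x_2)^{-1}-1$ have centred entries, and
\begin{equation}\label{eq:factor}
z-x=(z_1-x_1)+(z_2-x_2)-F=(z_1-x_1)F^{-1}(1-ab)(z_2-x_2).
\end{equation}
Thus $F(z-x)^{-1}=(1+b)(1-ab)^{-1}(1+a)$ is the sum of all alternating words in $a$ and $b$. Applying $\vp^i$ replaces $a,b$ by $\vp^i(a),\vp^i(b)$. Reading the computation backwards, we obtain
\begin{equation}\label{eq:factor2}
F^i(z)=F^i_1(z_1)+F^i_2(z_2)-F=F_1^i(z_1)F^{-1}\bigl(1-\vp^i(a)\vp^i(b)\bigr)F_2^i(z_2).
\end{equation}
This proves the first formula. The map $(\Tr\otimes\,\omega)\log$ turns products into sums because $\omega$ is tracial. By \eqref{eq:ci} its value at $1-ab$ is $\sum_ig_i\log\det(1-\vp^i(a)\vp^i(b))$. Comparing \eqref{eq:factor} with \eqref{eq:factor2} gives the second formula.

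For three algebras, solve $z_k=z+\sum_{l<k}h_l^\theta(z_l)+\sum_{l>k}h_l^\psi(z_l)$ and put $z'=z+h_3^\psi(z_3)$. Then $(z_1,z_2)$ is the fixed point for $x_1,x_2$ at $z'$. By the first formula, $(z',z_3)$ is the fixed point for $x_1+x_2,x_3$ at $z$. So the bracketing $(12|3)$ gives $h^i=\sum_kh^i_k$ and
\[
H=\sum_kH_k+\Bigl(\sum_ig_i\Bigr)\bigl[\log\det(z+h_1^\theta+h_2^\psi+h_3^\psi)+\log\det(z+h_1^\theta+h_2^\theta+h_3^\psi)\bigr],
\]
where functions with index $k$ are evaluated at $z_k$. The bracketing $(1|23)$ gives the same expressions. These series determine all mixed moments: for letters $y_1,\dots,y_n$, take $N=n$, $z=1$ and $x=t\sum_lE_{l,l+1}y_l$, with indices modulo $n$, and read off the coefficient of $t^n$.
\end{proof}

\subsection{Local and tensor blocks}
Let $W=K$ be a finite-dimensional commutative unital local algebra with residue character $\tau$, and let $J=\{r\in\ker\tau:r\ker\tau=0\}$. The free product of functionals is given by polynomials with integer coefficients. It therefore defines an associative product $\omega_1*\omega_2$ of $K$-valued traces. For $K=\C[\varepsilon]/(\varepsilon^k)$ this is higher order infinitesimal freeness \cite{Fev}.

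Choose $g_i\in J$ for $i\in I$ and put $g_0=-\sum_{i\in I}g_i$. Regard $\tau\omega$ as an auxiliary state, and consider the cyclic-indented product with $\theta=\psi=\tau\omega$ and these $g_i$. Write $\eta_1\circledast\eta_2$ for the resulting product of $J$-valued traces.

\begin{definition}
The \emph{local block} with data $(K,g)$ multiplies the states $\vp^i$ by this cyclic-indented product, and has the trace $\omega=\omega_1*\omega_2+0\circledast0$.
\end{definition}

\begin{lemma}
Local blocks are associative.
\end{lemma}
\begin{proof}
For $J$-valued traces $\eta_k$, the difference $\delta=(\omega_1+\eta_1)*(\omega_2+\eta_2)-\omega_1*\omega_2$ is a $J$-valued trace. Extend scalars to $K$ and take a cyclically alternating word that is centred for $\omega_1,\omega_2$. Every noncrossing partition of it into blocks of one colour has at least two singletons. Since $J^2=0$, the free moment-cumulant formula shows that $\delta$ vanishes on this word. Since $J\ker\tau=0$, we may centre by $\tau\omega_k$ instead.

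Hence $\delta=\eta_1\circledast\eta_2-0\circledast0$. In other words, the local block multiplies $\omega_1+\eta_1$ and $\omega_2+\eta_2$ to $\omega_1*\omega_2+\eta_1\circledast\eta_2$. By Theorem~\ref{thm:conv}, both bracketings of three systems have the same states and the trace $\omega_1*\omega_2*\omega_3+0\circledast0\circledast0$.
\end{proof}

For a word $w$, let $w|_k$ be the product of its letters of colour $k$ in their given order. A \emph{tensor block} is one of the following two rules for mixed words:
\begin{itemize}
\item a single state, with $\vp(w)=\vp_1(w|_1)\vp_2(w|_2)$;
\item a trace with values in a finite-dimensional algebra $R=R^2$, with $\omega(w)=\omega_1(w|_1)\omega_2(w|_2)$.
\end{itemize}
Here $R$ need not be commutative or unital. Associativity is clear.

\subsection{The main theorem}
A \emph{direct product} of blocks applies each rule to its own group of functionals. Mixed moments do not depend on marginal traces that take values in the two-sided annihilator of $R$, or in the trace space of a cyclic-indented block with $\theta=\psi=0$. A direct product therefore descends to the quotient of $W$ by any subspace of the sum of those spaces. We call the result a \emph{passive quotient}.

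\begin{theorem}\label{thm:main}
Up to a linear change of coordinates in $W$, every cyclic independence is a passive quotient of a direct product of cyclic-indented, local and tensor blocks.

Conversely, every such quotient is a product satisfying {\rm(N)}. It satisfies {\rm(D)} provided that, in each block with $\theta=\psi=0$, the vectors $g_i$, $i\ne0$, span the trace space.
\end{theorem}

The converse follows from the constructions above. We now fix an arbitrary cyclic independence and prove the first assertion.

\section{Mixed moments of low order}\label{sec4}

From now on mixed words are evaluated in the bilinear part.

\subsection{Two and three letters}
If $\Phi_1(a)=x$ and $\Phi_2(b)=y$, then $ab$ and $ba$ have the same value, which we denote by $xy$. This makes $V$ an associative algebra with ideal $W$ and quotient $U$. Define linear maps $\rho_j,\sigma_j\colon V\to W$ by
\[
e_jy=\vp^j(y)e_j+\rho_j(y),\qquad xe_j=\vp^j(x)e_j+\sigma_j(x).
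\]
A \emph{character} is a multiplicative linear form on $V$, possibly zero. It is called \emph{tracial} if it vanishes on $U$.

The second moments of two elements are recorded by the triple
\[
\pair{a}{a'}=(\vp(aa'),\vp(a'a),\omega(aa'))\in E:=U\oplus U\oplus W.
\]
For $u=(p,q,r)\in E$ write $p(u)=p$, $q(u)=q$, $\bar u=(q,p,r)$, and $Pu=p+r$, $Qu=q+r\in V$. We regard $W$ as a subspace of $E$ and put $\bp_j=(e_j,0,0)$, $\bq_j=(0,e_j,0)$. For $u=\pair a{a'}$ and $\Phi_2(b)=y$, set
\[
T_yu=\pair{ab}{a'}=\pair a{ba'},\qquad T'_yu=\pair{ba}{a'}=\pair a{a'b}=\overline{T_y\bar u}.
\]
Define $S_x,S'_x$ in the same way when the inserted letter has the lower colour and the value $x$. Then
\[
QT_yu=(Qu)y,\quad PT'_yu=(Pu)y,\quad QS_xu=x(Qu),\quad PS'_xu=x(Pu).
\]
For $v=\pair b{b'}$, let $X(u,v)\in V$ be the value of $aba'b'$, and let $N(u,v)=\pair{ab}{b'a'}$. Thus $PN(u,v)=PT_{Pv}u$ and $QN(u,v)=QS'_{Qu}v$.

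Lemma~\ref{lem:tri}, applied to the words on the right, gives the following identities. The first three come from part (i), the fourth from part (ii), and the last from the exchanged form of part (ii).
\begin{align}
PT_zT_y&=PT_{yz} && (abca'),\label{r1}\\
T_zS'_x&=S'_xT_z && (abcb',\ b'abc),\label{r2}\\
PT_zN(u,v)&=PT_{PT_zv}\,u && (abcb'a'),\label{r3}\\
p(T_z[x,y])&=0 && (acb),\label{r4}\\
P(T'_zT_y-T_yT'_z)u&=X(u,[y,z]) && (aba'c).\label{r5}
\end{align}

\begin{proposition}\label{prop:three}
There are characters $\theta_i,\psi_i$, $i\in I$, each tracial or equal to some $\vp^j$, such that
\begin{equation}\label{eq:TS}
\begin{aligned}
T_y(p,q,r)&=\bigl((\psi_i(y)p_i)_i,\ y_Uq,\ ry+\textstyle\sum_jq_j\rho_j(y)\bigr),\\
S_x(p,q,r)&=\bigl((\theta_i(x)p_i)_i,\ x_Uq,\ xr+\textstyle\sum_jq_j\sigma_j(x)\bigr).
\end{aligned}
\end{equation}
Moreover,
\begin{gather}
\psi_i(PT_zv)=\psi_i(Pv)\psi_i(z),\label{eq:I1}\\
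x\rho_j(y)=\theta_j(x)\rho_j(y),\qquad\sigma_j(x)y=\psi_j(y)\sigma_j(x),\label{eq:A}\\
(\vp^j-\theta_j)(x)\,\rho_j(y)=(\vp^j-\psi_j)(y)\,\sigma_j(x).\label{eq:B}
\end{gather}
\end{proposition}
\begin{proof}
Let $v=(0,q,0)$, $y=PT_zv$ and $d=y_U$. Since $Pv=0$, we have $N(u,v)=S'_{Qu}v$. By \eqref{r3} and \eqref{r2}, $PT_yu=(Qu)y$ for all $u$. Thus $p(T_yu)=d\,q(u)$ and $q(T'_yu)=d\,p(u)$. Now \eqref{r5}, with both parameters equal to $y$, gives $d^2q(u)=d^2p(u)$. Hence $d=0$.

It follows that $p_i(T_zu)=\kappa(Pu)$ for a form $\kappa\in V^*$ depending on $i$ and $z$. By \eqref{r2} we have $\kappa(xy)=\vp^i(x)\kappa(y)$, and by \eqref{r4} this is symmetric in $x,y$. So $\kappa=\psi_i(z)\vp^i$ for a scalar $\psi_i(z)$, and $\psi_i$ is a character by \eqref{r1}. Together with exchange this proves \eqref{eq:TS}. Then \eqref{r3} gives \eqref{eq:I1}.

Taking $v=\bq_j$ in \eqref{eq:I1} yields $0=\psi_i(\rho_j(z))=\psi_i(e_j)(\psi_i-\vp^j)(z)$. So $\psi_i$ is tracial or equal to some $\vp^j$, and the same holds for $\theta_i$. Formula \eqref{eq:A} is \eqref{r2} applied to $\bq_j$ and $\bp_j$. Finally, \eqref{eq:B} follows from \eqref{eq:A} and $(xe_j)y=x(e_jy)$.
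\end{proof}

\subsection{Inserting a letter}
Fix a coordinate of the value of an alternating word, and fix the moments of one colour. What remains is a \emph{form} in the letters $x_1,\dots,x_m$ of the other colour:
\begin{equation}\label{eq:form}
h=\sum_\pi\sum_{k\in I}\alpha_{\pi,k}\,\vp^k(x_\pi)+\sum_{[\pi]}\lambda_{[\pi]}(\omega(x_\pi)).
\end{equation}
Here $\pi$ runs over linear orders, $[\pi]$ runs over cyclic orders, $x_\pi=x_{\pi_1}\cdots x_{\pi_m}$, and $\lambda_{[\pi]}\in W^*$. We put $\kappa_\pi=\sum_k\alpha_{\pi,k}\vp^k+\lambda_{[\pi]}\in V^*$.

Suppose that inserting after $x_j$ a letter of a higher colour and value $z$ multiplies $h$ by $\chi(z)$. Comparing coefficients by means of \eqref{eq:TS} gives
\begin{equation}\label{eq:insert}
\kappa_\pi(yz)=\kappa_\pi(y)\chi(z)\ \text{ if }\pi_m=j,\qquad \alpha_{\pi,k}(\psi_k-\chi)=0\ \text{ if }\pi_m\ne j.
\end{equation}
By Lemma~\ref{lem:tri}(i), this applies to the coordinate $\vp^i$ and the letters of colour $2$. One has $\chi=\vp^i$ if $x_j$ ends the word, and $\chi=\psi_i$ otherwise.

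\begin{lemma}\label{lem:muraki}
If $\theta_i=\psi_i=\vp^i$, then $\vp^i$ is the free or the tensor product of $\vp_1^i$ and $\vp_2^i$.
\end{lemma}
\begin{proof}
For the coordinate $\vp^i$ of any word, \eqref{eq:insert} shows that each $\kappa=\kappa_\pi$ satisfies $\kappa(yz)=\kappa(y)\vp^i(z)$. The exchanged form of \eqref{r5} gives $PS'_xS_x\bq_i=PS_xS'_x\bq_i$, that is, $x\sigma_i(x)=\vp^i(x)\sigma_i(x)$. Applying $\kappa$, we get
\[
0=\vp^i(x)\bigl(\kappa(x)-\vp^i(x)\kappa(e_i)\bigr)\qquad(x\in V).
\]
So $\kappa$ is a multiple of $\vp^i$. By exchange the same holds for the letters of colour $1$. Lemma~\ref{lem:unique}(ii) shows that $\vp^i$ alone defines a product, which is one of Muraki's five. Only the free and tensor products have $\theta_i=\psi_i=\vp^i$.
\end{proof}

Let $I_t$ be the set of those $i$ for which $\vp^i$ is the tensor product, and let $I_0=I\setminus I_t$.

\subsection{Four letters}
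Put $Y(u,v)=X(u,v)_W$. Traciality gives $Y(\bar u,\bar v)=Y(u,v)$.

\begin{lemma}\label{lem:four}
For $i\in I_0$, the coordinate $\vp^i$ of the bilinear part vanishes on words of length four. For $i\in I_t$ we have $\rho_i=\sigma_i=0$. The map $Y$ depends only on the $W$-components of its arguments. Regarded in this way as a map $V\times V\to W$, it satisfies
\begin{equation}\label{eq:six}
Y(xy,z)=Y(x,yz)=xY(y,z)=Y(x,y)z=Y(x,Y(y,z))=Y(Y(x,y),z).
\end{equation}
\end{lemma}
\begin{proof}
The words $aba'b'c$ and $acba'b'$ both have the value $X(u,T'_zv)$ in $(1|23)$. Their values in $(12|3)$ therefore agree. For the states this says $(\vp^i-\psi_i)(z)\,\vp^i(X(u,v))=0$. The first assertion follows from this, the two symmetries and Lemma~\ref{lem:muraki}. For the trace it says
\[
Y(u,T'_zv)=Y(u,v)z+\sum_{j\in I_t}p_j(u)p_j(v)\rho_j(z)=Y(u,v)z+\sum_{j\in I_t}q_j(u)p_j(v)\rho_j(z).
\]
Hence $\rho_j=0$ for $j\in I_t$, and $\sigma_j=0$ by exchange. Using traciality, exchange and the word $acba'c'$, we obtain
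\begin{equation}\label{eq:Ymod}
\begin{gathered}
Y(u,T_zv)=Y(u,T'_zv)=Y(u,v)z,\qquad Y(S_xu,v)=Y(S'_xu,v)=xY(u,v),\\
Y(T_yu,v)=Y(u,S_yv).
\end{gathered}
\end{equation}
With $s=\pair c{c'}$, the word $abcb'a'c'$ gives
\begin{equation}\label{eq:quad}
Y(N(u,v),s)=Y(u,\pair{bcb'}{c'}).
\end{equation}
Here
\[
N(u,v)=\bigl((\psi_i(Pv)p_i(u))_i,\ (\theta_i(Qu)q_i(v))_i,\ ((Qu)(Pv))_W\bigr).
\]
The last component of $\pair{bcb'}{c'}$ is $Y(v,s)$, and its other components vanish if $p(v)=0$.

We claim that $Y(\bp_j,\cdot)=Y(\bq_j,\cdot)=0$. Taking $v=\bq_j$ in \eqref{eq:quad} gives
\[
\theta_j(Qu)\,Y(\bq_j,s)=Y(u,Y(\bq_j,s)).
\]
The right side is unchanged when $u$ is replaced by $\bar u$. If $\theta_j$ is not tracial, this forces $Y(\bq_j,\cdot)=0$, and the claim follows from $Y(\bp_j,s)=Y(\bq_j,\bar s)$.

Suppose that $\theta_j$ is tracial. Applying $Y(S_xu-S'_xu,\cdot)=0$ with $x=e_j$ and $u=\bp_j,\bq_j$ gives
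\[
Y(\bp_j,\cdot)=Y(\bq_j,\cdot)=-Y(\sigma_j(e_j),\cdot).
\]
So for $v=\bp_j$ the right side of \eqref{eq:quad} is the same for $u=\bp_j$ and $u=\bq_j$. The two left sides are $\psi_j(e_j)Y(\bp_j,s)$ and $-Y(\bp_j,s)$. Since $\psi_j(e_j)\in\{0,1\}$, the claim follows again.

By exchange, $Y$ depends only on $W$-components in both arguments. Now \eqref{eq:six} follows from \eqref{eq:Ymod}, \eqref{eq:quad} and the exchanged form of \eqref{eq:quad}.
\end{proof}

Define
\begin{align*}
R&=\lin Y(V,V), & V_t&=\lin\{e_i:i\in I_t\}\oplus R,\\
W_0&=\lin\{(xy)_W-Y(x,y):x,y\in V\}, & V_0&=\lin\{e_i:i\in I_0\}\oplus W_0.
\end{align*}
By (D) we have $W=R+W_0$. By \eqref{eq:six}, $Y$ vanishes if one argument lies in $U+W_0$, and it agrees with the multiplication if one argument lies in $R$. Consequently $V_t$ and $V_0$ are subalgebras, and
\begin{equation}\label{eq:split}
V=V_t+V_0,\qquad V_tV_0=V_0V_t=0,\qquad R^2=R,\qquad W_0=\lin\{(xy)_W:x,y\in V_0\}.
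\end{equation}
Put $x\star y=\sum_{i\in I_t}\vp^i(x)\vp^i(y)e_i+Y(x,y)$. This associative operation equals $xy$ on $V_t$ and vanishes if one argument lies in $V_0$.

\section{Mixed moments of higher order}\label{sec5}

\begin{proposition}\label{prop:long}
For every alternating word $w$ of length $n\ge4$,
\begin{equation}\label{eq:long}
(\Phi_1\circ\Phi_2)(w)=\Phi_1(w|_1)\star\Phi_2(w|_2).
\end{equation}
\end{proposition}

The proof is by induction on $n$ and occupies this section. The case $n=4$ is Lemma~\ref{lem:four}. For $n=2,3$, formula \eqref{eq:long} holds modulo $V_0$, and it holds exactly if both systems take values in $V_t$. The coordinates $\vp^i$ with $i\in I_t$ need no proof. For odd $n$, the assertion for $\omega$ follows from the case $n-1$ by traciality.

\subsection{Five letters}
By exchange it suffices to treat $x_1cx_2c'x_3$, where the $x_l$ have the lower colour. Let $i\in I_0$, and write the coordinate $\vp^i$ as a form \eqref{eq:form} in $x_1,x_2,x_3$.

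For $\{j,k\}=\{2,3\}$ substitute $x_1=b'$, $x_j=ba$, $x_k=a'$, with $\pair a{a'}=\bp_i$. In $(1|23)$ the resulting word has length four, so its coordinate $\vp^i$ vanishes. In $(12|3)$, the rotations of the order $1kj$ give inner words of length four, whose values vanish because $e_i\in V_0$. The rotations of $1jk$ give
\[
\kappa_{1jk}\bigl(e_i\Phi_2(b'b)\bigr)+\sum_l\alpha_{jk1,l}\,\theta_l(e_i)\,\vp_2^l(bb')=0.
\]
So $\kappa_{1jk}(e_iV)=0$ and $\alpha_{jk1,l}\,\theta_l(e_i)=0$. On the other hand, apply \eqref{eq:insert}, exchanged and reversed, to a letter of value $e_i$ inserted before $x_1$. It gives $\kappa_{1jk}(e_iy)=\kappa_{1jk}(y)$ and $\alpha_{jk1,l}(\theta_l(e_i)-1)=0$.

Thus both forms $\lambda_{[\pi]}$ vanish, and $\alpha_{\pi,l}=0$ whenever $\pi$ begins or ends with $1$. By reversal the same holds with $3$ in place of $1$. This covers all orders and settles $n=5$.

\begin{corollary}\label{cor:types}
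Let $i\in I_0$. Then $\theta_i$ and $\psi_i$ vanish on $V_t$. If one of them is $\vp^j$, then $(\theta_j,\psi_j)=(\theta_i,\psi_i)$. If one of them is tracial and nonzero, then $\theta_i=\psi_i$.
\end{corollary}
\begin{proof}
We use the case $n=5$ in $(12|3)$. Lemma~\ref{lem:tri}(i) for $abcb'c'a'$ gives $\psi_i(V\star V)=0$. Lemma~\ref{lem:tri}(ii) for $acbc'a'$ gives
\[
\psi_i(PS_yv)=\theta_i(y)\psi_i(Pv).
\]
If $\psi_i=\vp^j$, this says $\theta_j=\theta_i$, while \eqref{eq:I1} says $\psi_j=\psi_i$. If $\psi_i$ is tracial, the left side equals $\psi_i(y)\psi_i(Pv)$. Exchange gives the assertions for $\theta_i$.
\end{proof}

\subsection{Six or more letters}
Let $n\ge6$. By exchange we may assume that colour $2$ has $m=\lfloor n/2\rfloor$ letters $x_1,\dots,x_m$. Let $D$ be the left side of \eqref{eq:long} minus the right side, and write a coordinate of $D$ as a form $h$ in these letters. For a linear order $\pi$, substitute
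\[
x_{\pi_l}=b_l\quad(l\le m-2),\qquad x_{\pi_{m-1}}=b_{m-1}c,\qquad
x_{\pi_m}=\begin{cases}c'&\text{in test A},\\ c'b_0&\text{in test B}.\end{cases}
\]
Put $\beta=b_1\cdots b_{m-1}$ in test A and $\beta=b_0b_1\cdots b_{m-1}$ in test B. Choose $\Phi_2(\beta)=y$ and $\Phi_3(cc')=z$. Let $\vp_2,\vp_3$ vanish on all other orderings of these letters, and let $\omega_2$ vanish on all other cyclic orderings.

In $(12|3)$ the new word has length four or five. In $(1|23)$ every inner word has at most $m+2<n$ letters. So the induction hypothesis applies to both.

First let $y,z\in V_0$. The value in $(12|3)$ vanishes, and so does the $\star$-term in $(1|23)$. Hence $h$ vanishes after the substitution. An order can contribute to $h$ only if $c'$ cyclically follows $c$ and the letters $b_l$ have the cyclic order of $\beta$. So only rotations of $\pi$ contribute. By \eqref{eq:TS}, test B gives $\lambda_{[\pi]}((yz)_W)=0$ and test A gives $\kappa_\pi(yz)=0$. By \eqref{eq:split},
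\[
\lambda_{[\pi]}(W_0)=0,\qquad\alpha_{\pi,k}=0\quad(k\in I_0).
\]

Next use test A with $y,z\in V_t$. The inner word in $(12|3)$ has $n-1$ letters, so the value there equals the $\star$-term in $(1|23)$. Again $h$ vanishes after the substitution. The choice $y=z=e_k$ gives $\alpha_{\pi,k}=0$ for $k\in I_t$. The choice $y,z\in R$ gives
\begin{equation}\label{eq:shuffle}
\sum_{[\pi']}\lambda_{[\pi']}=0\quad\text{on }R,
\end{equation}
where $[\pi']$ runs over the cyclic orders obtained by inserting $\pi_m$ into $[\pi_1\dots\pi_{m-1}]$.

For a coordinate $\vp^i$ with $i\in I_0$, \eqref{eq:insert} and Corollary~\ref{cor:types} show that $\lambda_{[\pi]}(R^2)=0$. Hence $h=0$.

It remains to treat $\omega$ on $w=a_1b_1\cdots a_mb_m$. Applying the above to both colours, we find
\[
D=\sum_{[\pi],[\pi']}\mu_{\pi,\pi'}\bigl(\omega_1(a_\pi),\omega_2(b_{\pi'})\bigr),
\]
with bilinear maps $\mu_{\pi,\pi'}$ that vanish if one argument lies in $W_0$. We must show that they vanish on $R\times R$. In the rest of the proof all marginal systems take values in $R$. Only traces occur, so words may be rotated.

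\emph{The case $m\ge4$.} Suppose that $[\pi]$ is not the natural cyclic order. Then some $i$ has a successor $j\ne i+1$ in $[\pi]$, with indices modulo $m$. In $a_1c_1\cdots a_mc_m$, replace $c_i$ by $bc_ib'$ and $c_j$ by $b''c_j$. Choose $\omega_2(bb'b'')=0$ and $\omega_2(bb''b')=y$. Let $\omega_1$ and $\omega_3$ be supported on the cyclic orders $[\pi]$ and $[\pi']$, with values $x$ and $z$.

All inner words have cyclic length at most $6<n$. In $(1|23)$ the letters of colour $2$ always occur in the cyclic order $bb'b''$, so the value is zero. In $(12|3)$ they are attached to $a_i,a_{i+1},a_j$, so the value is $\mu_{\pi,\pi'}(xy,z)$. Thus $\mu_{\pi,\pi'}=0$ unless $[\pi]$ is natural. By exchange $[\pi']$ must be natural too, and \eqref{eq:shuffle} removes the last term.

\emph{The case $m=3$.} By \eqref{eq:shuffle} and exchange,
\[
D=\mu\bigl(\omega_1(a_1a_2a_3-a_1a_3a_2),\ \omega_2(b_1b_2b_3-b_1b_3b_2)\bigr)
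\]
for one bilinear map $\mu$. Let $\omega_1$ and $\omega_3$ vanish on the natural cyclic order and take the values $-x$ and $-z$ on the other one. Consider
\[
a_1\,bc_1b'\,a_2\,c_2\,a_3\,b''c_3,\qquad\omega_2(bb'b'')=0,\quad\omega_2(bb''b')=-y.
\]
In $(1|23)$ the two inner words are $bc_1b'c_2b''c_3$ and $bc_1b'b''c_3c_2$, with values $\mu(y,z)$ and $0$. In $(12|3)$ they are $a_1bb'a_2a_3b''$ and $a_1ba_3b''b'a_2$, with values $0$ and $xy$. Hence
\begin{equation}\label{eq:hex}
\mu(x,\mu(y,z))=-\mu(xy,z).
\end{equation}
Now consider $a_1\,bc_1b'\,a_2\,b_2c_2\,a_3\,b_3c_3$. Let $\omega_2$ equal $-y$ on the cyclic word $bb_2b'b_3$ and vanish on the other cyclic orders. Every term of $(12|3)$ contains $bb'$ or $b_3b'$ as a subword, so that value is zero. In $(1|23)$ the inner words $bc_1b'b_2c_2b_3c_3$ and $bc_1b'b_3c_3b_2c_2$ have the values $0$ and $-\mu(y,z)$. So $\mu(x,\mu(y,z))=0$. By \eqref{eq:hex} and $R^2=R$ we get $\mu=0$. This completes the proof of Proposition~\ref{prop:long}.\qed

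\medskip
Together with Lemma~\ref{lem:unique}, the proposition has the following consequence.

\begin{corollary}
A cyclic independence is determined by its values on words of length at most four.
\end{corollary}

\section{The classification}\label{sec6}

\subsection{The structure of $V_0$}
Take the $W$-component of \eqref{r5} for $u=\bq_j$ and for $u=r\in W_0$, and use exchange. This gives
\begin{gather}
\rho_j(y)z=\psi_j(z)\rho_j(y),\qquad x\sigma_j(y)=\theta_j(x)\sigma_j(y),\label{eq:A2}\\
r[y,z]=[y,z]r=0\qquad(r\in W_0).\label{eq:comm}
\end{gather}
For $j\in I_0$ we call $(\theta_j,\psi_j)$ the \emph{type} of $j$. For characters $\theta,\psi$ put
\[
W(\theta,\psi)=\{r\in W_0:\ xr=\theta(x)r\text{ and }rx=\psi(x)r\text{ for all }x\in V_0\}.
\]
By \eqref{eq:A} and \eqref{eq:A2}, $\rho_j$ and $\sigma_j$ take values in $W(\theta_j,\psi_j)$. Let $C$ be the ideal spanned by all these values. The states and the tracial characters vanish on $C$, so $C^2=0$.

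By \eqref{eq:split}, $W_0=W_0^2+C$. By \eqref{eq:comm}, $[xy,z]=x[y,z]+[x,z]y=0$ in $W_0$. So $W_0/C$ is a finite-dimensional commutative algebra equal to its square. It is therefore a finite, possibly empty, product of unital local algebras.

Lift the units of these factors to orthogonal idempotents $\varepsilon\in W_0$. They are central, because $\varepsilon[\varepsilon,z]=[\varepsilon,z]\varepsilon=0$. Each $\varepsilon V_0$ is commutative by \eqref{eq:comm}, and local because $C^2=0$. Its residue character extends to a character $\tau$ of $V_0$, which is tracial because $\varepsilon e_j\in C$. We write $K_\tau=\varepsilon V_0$. Every nonzero tracial character of $V_0$ vanishes on $C$, so it is one of these $\tau$.

By Corollary~\ref{cor:types} there are two kinds of types:
\begin{enumerate}[(a)]
\item $(\tau,\tau)$ with $\tau$ as above, in which case $W(\tau,\tau)\subseteq K_\tau$;
\item $(\theta,\psi)$, where each entry is zero or a state which itself has type $(\theta,\psi)$.
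\end{enumerate}
The part of $W_0$ annihilated by all the idempotents $\varepsilon$ lies in $C$. It is therefore the direct sum of the spaces $W(\theta,\psi)$ over the types of kind (b). Thus $V_0$ is the direct sum of the ideals
\[
V_\tau=K_\tau\oplus\lin\{e_j:j\text{ has type }(\tau,\tau)\},\qquad
V_{\theta,\psi}=W(\theta,\psi)\oplus\lin\{e_j:j\text{ has type }(\theta,\psi)\}.
\]

We now compute the multiplication in each ideal. Call $j$ \emph{outer} if $\vp^j\notin\{\theta_j,\psi_j\}$. For outer $j$, \eqref{eq:B} provides $g_j\in C\cap W(\theta_j,\psi_j)$ with
\begin{equation}\label{eq:g}
\rho_j(y)=(\vp^j-\psi_j)(y)\,g_j,\qquad\sigma_j(x)=(\vp^j-\theta_j)(x)\,g_j.
\end{equation}

In $V_\tau$ every index is outer, $\tau(g_j)=0$, and $g_j$ annihilates the maximal ideal of $K_\tau$. By \eqref{eq:g},
\begin{equation}\label{eq:multlocal}
(xy)_W=x_Wy_W+\sum_jg_j\bigl[(\vp^j-\tau)(x)(\vp^j-\tau)(y)-\tau(x)\tau(y)\bigr].
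\end{equation}

In $V_{\theta,\psi}$ we claim that, for some $g_0\in W(\theta,\psi)$,
\begin{equation}\label{eq:multci}
(xy)_W=\psi(y)x_W+\theta(x)y_W+\sum_{j\text{ outer}}g_j(\vp^j-\theta)(x)(\vp^j-\psi)(y)+g_0\theta(x)\psi(y).
\end{equation}
Omit the last term. The two sides then agree for $x\in W(\theta,\psi)$, and by \eqref{eq:g} for $x=e_j$ with $j$ outer. They also agree for $x=e_j$ with $\vp^j=\psi\ne\theta$, since then $\rho_j=0$ by \eqref{eq:B}. So they agree for all $x\in\ker\theta$, and likewise for all $y\in\ker\psi$. Their difference therefore has the form $g_0\theta(x)\psi(y)$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the direct product of the following blocks:
\begin{itemize}
\item a tensor block for each $i\in I_t$, and one for $R$;
\item the local block with data $(K_\tau,g)$ for each $V_\tau$;
\item the cyclic-indented block with data $(\theta,\psi,g)$ for each $V_{\theta,\psi}$, where $g_j=0$ if $j\in I_0$ is not outer.
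\end{itemize}
Its trace space is $R\oplus W_0$, which maps onto $W$ by addition. The kernel consists of the pairs $(r,-r)$ with $r\in R\cap W_0$. By \eqref{eq:split} such an $r$ annihilates $V$, so it lies in the annihilator of $R$ and in $W(0,0)$. We thus obtain a passive quotient with trace space $W$. By Lemma~\ref{lem:unique} it suffices to compare its bilinear part with the given one.

For words of length two, \eqref{eq:multlocal} and \eqref{eq:multci} are exactly the values of $\omega(ab)$ in the local and cyclic-indented blocks. For length three, the traces agree by traciality, and Definition~\ref{def:ci} gives
\[
\vp^i(aba')=\vp^i(aa')\psi(b)+\vp^i(a)(\vp^i-\psi)(b)\vp^i(a').
\]
This and the exchanged formula agree with \eqref{eq:TS}.

For length at least four, rotate the word first if the length is odd and we are evaluating a trace. In a local or cyclic-indented block, every monomial produced by centring has a factor that involves a single letter. Each colour has at least two letters, so no such monomial is bilinear. Only the tensor blocks contribute, and they give \eqref{eq:long}.
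\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
Let $|I|=\dim W=1$. If $R\ne0$, then $R\cong\C$ and $W_0=0$. The trace is a tensor block and the state obeys any of Muraki's rules. This gives five cases.

If $W=K_\tau\cong\C$, then $g=0$ and the trace is free. The state either obeys one of Muraki's rules or has type $(\tau,\tau)$, which is conditional freeness. This gives six cases.

Otherwise the state and the trace form one cyclic-indented block, and we are in Example~\ref{exa:one}. Rescaling $\omega$ rescales $g$. In the Boolean case $g_1\ne0$ by (D), so we may take $g_1=1$. In the free case we may take $g_0\in\{0,-1\}$. With the monotone and antimonotone cases this gives five more.

The sixteen rules are distinguished, up to rescaling, by the rule for $\vp$, the formula for $\omega(ab)$, and whether $Y$ vanishes.
\end{proof}

\begin{remark}\label{rem:degenerate}
Condition (D) cannot be omitted from Theorem~\ref{thm:main}. Take two traces, let $\omega^1$ vanish on all mixed words, and put
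\[
\omega^2(a_1b_1\cdots a_mb_m)=t_m\,\omega_1^1(a_1\cdots a_m)\,\omega_2^1(b_1\cdots b_m).
\]
Both bracketings vanish on every word containing three colours. So this is a product for an arbitrary sequence $(t_m)$, and no finite order determines it. Condition (N) is also a real restriction. It excludes, for instance, the $(r,s)$-products of \cite{GL} and infinitesimal independences whose infinitesimal functional is not tracial. Such products are not classified here.
\end{remark}

\end{document}
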